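\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\oo}{{\mathbb{O}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\nn}{{\mathbb{N}}}
\newcommand{\s}{{\mathbb{S}}}

\title{\bf The sharp open mapping theorem and the Bloch theorem for regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regular function of a quaternionic or octonionic variable is known to be
open away from its degenerate spheres and its wings. We determine exactly
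the points at which it is open, with the optimal covering exponent at each
of them, and we find a cap of each degenerate sphere which is enough to
ensure that an image is open. The same method proves the Bloch theorem for
regular functions, solving a problem of Bisi and Stoppato.
\end{abstract}


\section{Introduction}

Let $A$ be the algebra $\hh$ of quaternions or the algebra $\oo$ of
octonions. We write $\s=\{I\in A: I^2=-1\}$ for its sphere of imaginary
units, $L_I=\rr+I\rr$, and $B(q,r)$ for an open Euclidean ball. The
imaginary unit of $\cc$ is denoted by $\iota$. For $z=x+\iota y\in\cc$ and
$I\in\s$ we set $z_I=x+yI$.

Regular quaternionic functions were introduced by G. Gentili and D. C.
Struppa \cite{advances} as the functions whose restrictions to the planes
$L_I$ are holomorphic. We use the formulation of R. Ghiloni and A. Perotti
\cite{stem}, which also covers octonions and domains without real points.
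A subset of $A$ is \emph{circular} if it is a union of sets $x+y\s$.

\begin{definition}
Let $D\subseteq\cc$ be open and symmetric about $\rr$, and suppose that the
circular set $\Omega=\{z_I: z\in D, I\in\s\}$ is connected. A function
$f:\Omega\to A$ is \textnormal{regular} if
\[
f(z_I)=F_1(z)+IF_2(z),
\]
where $F=F_1+\iota F_2:D\to A_\cc=A+\iota A$ is holomorphic and
$F(\bar z)=F_1(z)-\iota F_2(z)$. We call $F$ the \textnormal{stem function}
of $f$.
\end{definition}

On $B(0,R)$ these are the convergent power series $\sum_{k}q^ka_k$.

The open mapping theorem of Gentili and C. Stoppato \cite{open} says that a
non-constant regular $f:B(0,R)\to\hh$ is open outside the closure of its
\emph{degenerate set} $D_f$, the union of the spheres $x+y\s$, $y\ne0$, on
which $f$ is constant. They also proved that $f(U)$ is open for every
circular open set $U$. These results were extended to other domains in
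\cite{zerosopen,altavilla,slicedomains,local} and to octonions in
\cite{wang,division}. If $\Omega\cap\rr=\emptyset$, a fibre of $f$ may also
contain a surface meeting every sphere of $\Omega$, called a \emph{wing}.
Let $W_f$ be the union of the wings. The strongest versions of the theorem
known to us (\cite[Theorem 6.5]{orientation}; see also \cite[\S6]{ocs} and
\cite[Theorem 23]{local}) state that, if $F$ is not locally constant, then
$f$ is quasi-open, and open on $\Omega\setminus(D_f\cup W_f)$. Examples in
\cite{open,altavilla} show that openness can fail on $D_f$ and on $W_f$.

Our first result replaces this sufficient condition by a necessary and
sufficient one, and makes it quantitative. Let $q_0\in S=x_0+y_0\s$ with
$y_0>0$, and write
\begin{equation}\label{factor}
f(q)-f(q_0)=[(q-x_0)^2+y_0^2]^m g(q)
\end{equation}
with $g$ regular and not identically zero on $S$. Let
$n\in\nn\cup\{\infty\}$ be the isolated multiplicity of $q_0$ as a zero of
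$g$ (see Definition \ref{mult}, which also covers real points). Then $m>0$
exactly on $D_f$, and $n=\infty$ exactly on $W_f$. Let $\rho(r)\geq0$ be the
radius of the largest open ball centred at $f(q_0)$ and contained in
$f(B(q_0,r))$. We say that $f$ is \emph{open at} $q_0$ if $\rho(r)>0$ for
all small $r>0$.

\begin{theorem}[Sharp Open Mapping Theorem]\label{main}
A non-constant regular function $f:\Omega\to A$ is open at $q_0\in\Omega$
if, and only if, $0<n<\infty$. More precisely, there is $C>0$ such that the
following holds for all small $r>0$.
\begin{itemize}
\item[\textnormal{i)}] If $0<n<\infty$, then
\[
C^{-1}r^\alpha\le\rho(r)\le Cr^\alpha,\qquad
\alpha=\begin{cases}2m+1&\text{if } n=1,\\ m+n&\text{if } n\ge2.\end{cases}
\]
\item[\textnormal{ii)}] If $n=0$ or $n=\infty$, then $f(B(q_0,r))-f(q_0)$
lies in the cone $\{p:\operatorname{dist}(p,E)\le Cr|p|\}$, where $E$ is a
fixed real subspace of $A$ of codimension at least $2$.
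\end{itemize}
\end{theorem}

Thus $f$ can be open at a point of a degenerate sphere, but never at two
points of the same one. Next, to a degenerate sphere $S$ we attach the set
\[
K_f(S)=\{q\in S: |g(q)|^2\le|g^s(q)|\},
\]
where $g$ is given by \eqref{factor} and $g^s$ is its symmetrization. It
equals $S$ when $|g|$ is constant on $S$. In all other cases it is a closed
cap smaller than a hemisphere, possibly reduced to a point. The next
statement contains both open mapping theorems of \cite{open}.

\begin{theorem}\label{caps}
Let $f:\Omega\to A$ be regular and non-constant, and let
$U\subseteq\Omega\setminus W_f$ be an open set. If $U$ contains $K_f(S)$ for
each degenerate sphere $S$ that it meets, then $f(U)$ is open.
\end{theorem}

We show that $K_f(S)$ cannot be replaced by a smaller closed set when
$K_f(S)\neq S$. We also show that, among the sets equal to the interior of
their closure, only the circular ones have open image under every
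non-constant polynomial.

Finally, we look for a ball in the image whose radius does not depend on
$f$. In \cite{blochlandau,xuwang,landau}, open sets of universal size are
found in the image of a suitable regular translation or rotation of $f$,
which in general differs from the image of $f$. For $f$ itself there are
results under additional hypotheses, such as a normalized Bloch seminorm
\cite{xuwang} or a convex image \cite{starlike}. C. Bisi and Stoppato
\cite[\S1 and Problem 1]{landau} left open the generalization of the Bloch
theorem, and asked which conditions ensure that the image of $f$ contains a
ball of universal radius. The usual normalization turns out to be enough.

\begin{theorem}[Bloch Theorem]\label{bloch}
Let $f(q)=\sum_k q^ka_k$ be regular on $B(0,1)\subset A$, with $|a_1|=1$.
\begin{itemize}
\item[\textnormal{i)}] $f$ maps some subdomain of $B(0,1)$ diffeomorphically
onto a ball of radius $1/72$.
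\item[\textnormal{ii)}] There is a Euclidean ball in $B(0,1)$ on which $f$
is injective and whose image contains a ball of radius $10^{-6}$.
\end{itemize}
\end{theorem}

We do not claim that these two constants are optimal.

All proofs rest on locating the zeros of the scalar function $(f-p)^s$.
Counting these zeros is a known technique, used for instance in
\cite{wang,orientation}, and their description by a complex quadric is the
starting point of the Picard theorem in \cite{picard}. What we add is control
of the position of the solution of $f(q)=p$ within its sphere, and estimates
which are uniform in $f$. Selecting a point by maximizing a weighted
derivative, as we do in the last section, is a classical device of Landau.


\section{Preliminary results}

We extend the Euclidean product $\langle\cdot,\cdot\rangle$ of $A$ to a
\emph{complex bilinear} form on $A_\cc$. For $Z=b+\iota c\in A_\cc$ and
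$I\in\s$ we set
\[
Q(Z)=\langle Z,Z\rangle=|b|^2-|c|^2+2\iota\langle b,c\rangle,\quad
\|Z\|^2=|b|^2+|c|^2,\quad Z[I]=b+Ic.
\]
Thus $f(z_I)=F(z)[I]$, and the symmetrization $f^s$ is the regular function
with stem function $Q(F)$. We have $|\langle Z,Z'\rangle|\le\|Z\|\|Z'\|$ and
$|Z[I]|\le\sqrt2\|Z\|$. Since $I(Ic)=-c$, also in $\oo$,
\begin{equation}\label{scalar}
(\lambda Z)[I]=\lambda_I\,Z[I]\qquad(\lambda\in\cc).
\end{equation}
The first part of the next lemma is well known (see \cite{stem,picard}).

\begin{lem}\label{sphere}
Let $Z=b+\iota c\neq0$.
\begin{itemize}
\item[\textnormal{i)}] $Z[I]=0$ for some $I\in\s$ if, and only if, $Q(Z)=0$.
In this case $c\ne0$ and $I=-bc^{-1}$.
\item[\textnormal{ii)}] Let $K=\{I\in\s:|Z[I]|^2\le|Q(Z)|\}$. If $Q(Z)=0$
then $K$ is a point. If $|Z[I]|$ is constant on $\s$ then $K=\s$. Otherwise
$K$ is a closed cap smaller than a hemisphere, and the inequality is strict
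on a dense subset of $K$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\omega=\operatorname{Im}(b\bar c)$, so that
$|\omega|^2=|b|^2|c|^2-\langle b,c\rangle^2$. Since
$\langle b,Ic\rangle=\langle b\bar c,I\rangle$, we have
$|Z[I]|^2=\|Z\|^2+2\langle\omega,I\rangle$. The extreme values of this
function on $\s$ are $\|Z\|^2\pm2|\omega|$, and their product is $|Q(Z)|^2$.
This gives i) and the first two cases of ii). In the remaining case
$\|Z\|^2-2|\omega|<|Q(Z)|<\|Z\|^2$, which gives the last assertion.
\end{proof}

In particular, $f$ takes the value $p\in A$ on $x+y\s$ if, and only if,
$Q(F(x+\iota y)-p)=0$. We will also use the identity
\begin{equation}\label{distance}
|z_I-(z_0)_{I_0}|^2=|z-z_0|^2+yy_0|I-I_0|^2
\qquad(z=x+\iota y,\ z_0=x_0+\iota y_0).
\end{equation}

\begin{definition}\label{mult}
Let $f:\Omega\to A$ be regular and non-constant, and let
$q_0=(z_0)_{I_0}\in\Omega$ with $y_0>0$. Define $m\in\nn$ and the
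holomorphic map $G$ by
\[
F(z_0+w)-f(q_0)=w^mG(w),\qquad G_0:=G(0)\ne0.
\]
Let $\nu\in\nn\cup\{\infty\}$ be the order of $Q(G(w))$ at $w=0$. We set
$n=\nu$ if $G_0[I_0]=0$, and $n=0$ otherwise. If instead $q_0$ is real, we
set $m=0$ and let $n$ be the order of $F-f(q_0)$ at $q_0$.
\end{definition}

Then $2m$ and $n$ are the usual spherical and isolated multiplicities of
$f-f(q_0)$. The value at $z_0$ of the stem function of $g$ in \eqref{factor}
is $(2\iota y_0)^{-m}G_0$. Hence, for a degenerate sphere $S=x_0+y_0\s$,
\[
K_f(S)=\{x_0+y_0I: |G_0[I]|^2\le|Q(G_0)|\},
\]
and Lemma \ref{sphere} gives the shape of this set. The lemma also shows that
$n\geq1$ exactly when $G_0[I_0]=0$. This is automatic if $m=0$, and it happens
at no more than one point of a degenerate sphere.

We may take $W_f=\{q_0\in\Omega: n=\infty\}$ as a definition (compare
\cite[\S5]{orientation}). This set is empty if $\Omega$ meets $\rr$, because
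then $D$ is connected and $Q(F-p)=|f-p|^2$ on $D\cap\rr$.


\section{Value distribution near a sphere}\label{near}

In this section $q_0$ is not real, $S=x_0+y_0\s$, and we use the notation of
Definition \ref{mult}. After subtracting a constant we assume $f(q_0)=0$.
Points near $S$ are written as $q=(z_0+w)_I$ with $|w|\le\delta$, where
$\delta<y_0/2$ is small. Non-zero values are written as $p=tu$, with $t>0$
and $u\in A$, $|u|=1$. The constants implied by $O$, $\lesssim$ and $\asymp$
depend only on $f$ and $q_0$.

Suppose $f(q)=tu$, that is, $(w^mG(w)-tu)[I]=0$. Then $w^m\ne0$ (with the
convention $w^0=1$). By \eqref{scalar} and Lemma \ref{sphere}, the complex
number $\tau=t/w^m$ satisfies
\begin{gather}
(G(w)-\tau u)[I]=0,\qquad |\tau|=|G(w)[I]|,\label{tau}\\
\tau^2-2\tau\langle G(w),u\rangle+Q(G(w))=0.\label{quadratic}
\end{gather}
When $m>0$, the solutions of $f(q)=p$ may approach quite different points of
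$S$ as $p\to0$. We will be able to control a solution with largest $|w|$.

\begin{lem}\label{large}
Suppose $\nu<\infty$. Let $N=2m+\nu$ and
$\gamma=\lim_{w\to0}|Q(G(w))|/|w|^\nu>0$. For all small $t>0$ and all $u$
there is $q=(z_0+w)_I$ such that
\[
f(q)=tu,\qquad |w|\lesssim t^{1/(m+\nu)},\qquad t^2\le(\gamma+o(1))|w|^N,
\]
where $o(1)\to0$ as $t\to0$, uniformly in $u$.
\end{lem}

\begin{proof}
Note that $m+\nu\ge1$. For $p=tu$ consider
\[
\Phi_p(w)=Q(w^mG(w)-p)=w^{2m}Q(G(w))-2tw^m\langle G(w),u\rangle+t^2 .
\]
We may assume $|\Phi_0(w)|\ge\frac\gamma2|w|^N$ and $\|G(w)\|\le C_0$ for
$|w|\le\delta$. Let $\kappa\ge1$ and $t\le1$. On the annulus
$\kappa t^{1/(m+\nu)}\le|w|\le\delta$ we have $t\le|w|^m$, hence
\[
|\Phi_p-\Phi_0|\le(2C_0+1)\,t|w|^m,\qquad
|\Phi_0|\ge\tfrac\gamma2\kappa^{m+\nu}\,t|w|^m .
\]
Fix $\kappa$ with $\frac\gamma2\kappa^{m+\nu}>2C_0+1$. By Rouch\'e's theorem,
for small $t$ the function $\Phi_p$ has exactly $N$ zeros $w_1,\dots,w_N$ in
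$|w|\le\delta$, counted with multiplicity, and $|w_j|<\kappa t^{1/(m+\nu)}$.

As $p\to0$, the holomorphic function $\Phi_p(w)/\prod_j(w-w_j)$ tends to
$\Phi_0(w)/w^N$ uniformly on $|w|=\delta$, and therefore also at $w=0$. Thus
\[
t^2=\Phi_p(0)=(\gamma+o(1))\,|w_1\cdots w_N|.
\]
Let $w$ be a zero of largest modulus. By Lemma \ref{sphere}, there is
$I\in\s$ with $f((z_0+w)_I)=p$.
\end{proof}

The next lemma will give the converse statements. We call $q\in S$ a
\emph{limit point in the direction} $u$ if there are $q_k\to q$ and $t_k>0$
with $f(q_k)=t_ku$.

\begin{lem}\label{limit}
Let $S$ be degenerate and let $q'=x_0+y_0I'\in S$.
\begin{itemize}
\item[\textnormal{i)}] If $G_0[I']=0$, there is a direction in which the only
possible limit point is $q'$.
\item[\textnormal{ii)}] If $|G_0[I']|^2<|Q(G_0)|$, there are a direction and a
compact set $T\subseteq S\setminus K_f(S)$ such that all limit points in that
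direction belong to $\{q'\}\cup T$.
\end{itemize}
\end{lem}

\begin{proof}
Let $x_0+y_0J$ be a limit point in a direction $u$. By \eqref{tau} the
corresponding numbers $\tau_k$ are bounded. Passing to a subsequence, we find
$\tau\in\cc$ with
\begin{equation}\label{limiteq}
(G_0-\tau u)[J]=0,\quad|\tau|=|G_0[J]|,\quad
\tau^2-2\tau\langle G_0,u\rangle+Q(G_0)=0.
\end{equation}

i) Here $Q(G_0)=0$. Since $\dim A\ge4$, we can choose $u$ with
$\langle G_0,u\rangle=0$. Then $\tau=0$, so $G_0[J]=0$ and $J=I'$.

ii) Let $\tau_1=|G_0[I']|$, which is positive because $Q(G_0)\neq0$, and let
$u=G_0[I']/\tau_1$. Then $(G_0-\tau_1u)[I']=0$. Hence the roots of the
quadratic equation in \eqref{limiteq} are $\tau_1$ and
$\tau_2=Q(G_0)/\tau_1$. Moreover $G_0-\tau_1u\ne0$, because
$\tau_1^2\neq Q(G_0)$. If $\tau=\tau_1$, then $J=I'$ by Lemma \ref{sphere}.
If $\tau=\tau_2$, then the limit point lies in
$T=\{x_0+y_0I:|G_0[I]|=|\tau_2|\}$. This set is disjoint from $K_f(S)$, since
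$|\tau_2|^2>|Q(G_0)|$.
\end{proof}


\section{The open mapping theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $f(q_0)=0$. Suppose first that $q_0$ is real. Then
$F(q_0+w)=w^n(a+O(|w|))$ with $a\in A\setminus\{0\}$, so
$|f(q)|\asymp|q-q_0|^n$ near $q_0$ by \eqref{scalar}. The function $Q(F)$ has
an isolated zero at $q_0$. By Hurwitz's theorem, $Q(F-p)$ has a zero near
$q_0$ for every small $p$. Hence $p$ has a preimage near $q_0$, and
$\rho(r)\asymp r^n$.

From now on $q_0$ is not real. We use the notation of Section \ref{near} and
write $G_0=b+\iota c$.

\emph{The case $n=0$.} Here $a=G_0[I_0]\ne0$. For $q\in B(q_0,r)$ we have
$|w|+|I-I_0|\lesssim r$ by \eqref{distance}, whence
\[
f(q)=(w^m)_I\,G(w)[I]=(w^m)_{I_0}\,a+O(r|w|^m),\qquad|f(q)|\asymp|w|^m .
\]
This proves ii) with $E=L_{I_0}a$.

In the other cases $G_0[I_0]=0$. Thus $|b|=|c|\ne0$, $b\perp c$ and
$G(w)[I]=(I-I_0)c+O(|w|)$. By \eqref{distance} and \eqref{tau}, every solution
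of $f(q)=tu$ with $|w|\le\delta$ satisfies
\begin{equation}\label{key}
|q-q_0|\asymp|w|+|\tau|.
\end{equation}

\emph{The case $n=\infty$.} Since $Q(G)\equiv0$, equation \eqref{quadratic}
gives $2\langle G(w),u\rangle=\tau$. For $q\in B(q_0,r)$ we deduce from
\eqref{key} that $\langle G_0,u\rangle=O(r)$. This proves ii) with
$E=\{b,c\}^\perp$. In both cases of ii), the cone is not a neighbourhood of
$0$ when $r$ is small, so $f$ is not open at $q_0$.

\emph{The case $0<n<\infty$: lower bound.} The solution given by Lemma
\ref{large} has $t^{2/N}\lesssim|w|\lesssim t^{1/(m+n)}$, with $N=2m+n$.
Therefore $|\tau|=t/|w|^m\lesssim t^{n/N}$. Since $\alpha=\max\{m+n,N/n\}$,
formula \eqref{key} gives
\[
|q-q_0|\lesssim t^{1/(m+n)}+t^{n/N}\lesssim t^{1/\alpha}
\]
uniformly in $u$. Hence $\rho(r)\gtrsim r^\alpha$.

\emph{The case $0<n<\infty$: upper bound.} It suffices to find $u$ such that
$f(q)=tu$ and $q\in B(q_0,r)$ imply $t\lesssim r^\alpha$. For such a $q$ we
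have $|w|,|\tau|\lesssim r$ by \eqref{key}.

If $n\ge2$, take $u=c/|c|$. Then $\langle G_0,u\rangle=\iota|c|$, so
$|2\langle G(w),u\rangle-\tau|\ge|c|$ for small $r$. By \eqref{quadratic},
$|\tau|\lesssim|Q(G(w))|\lesssim r^n$. Hence $t=|\tau||w|^m\lesssim r^{m+n}$.

If $n=1$, take $u\perp b,c$. Then $\langle G(w),u\rangle=O(|w|)$, and
\eqref{quadratic} gives
\[
|w|\asymp|Q(G(w))|\lesssim|\tau|^2+|\tau||w|\lesssim r^2+r|w|.
\]
For small $r$ this yields $|w|\lesssim r^2$. Hence
$t=|\tau||w|^m\lesssim r^{2m+1}$.
\end{proof}

Every degenerate sphere contains points with $n=0$, so we obtain

\begin{corollary}
A non-constant regular function $f$ is an open map if, and only if,
$D_f=W_f=\emptyset$.
\end{corollary}

\begin{remark}
Theorem \ref{main} is local, so the symmetry of the domain is not essential.
Let $\Omega'\subseteq\hh$ be any domain which meets $\rr$ and has connected
intersection with every $L_I$. By \cite[Theorem 3.2]{localrep}, a function on
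$\Omega'$ whose restrictions to the planes $L_I$ are holomorphic coincides,
near each point, with a regular function on a circular domain meeting $\rr$.
The theorem therefore holds for all non-constant functions of this kind, with
$m$ and $n$ computed from the local extension.
\end{remark}

We now turn to open sets which meet the degenerate set.

\begin{theorem}\label{capthm}
Let $f:\Omega\to A$ be regular and non-constant. Let $S$ be a degenerate
sphere disjoint from $W_f$, and let $p_0$ be the value of $f$ on $S$.
\begin{itemize}
\item[\textnormal{i)}] $f$ maps each neighbourhood of $K_f(S)$ in $\Omega$
onto a neighbourhood of $p_0$.
\item[\textnormal{ii)}] If $K_f(S)\ne S$, no proper closed subset of $K_f(S)$
has this property.
\end{itemize}
\end{theorem}

\begin{proof}
Assume $p_0=0$. Since $S\cap W_f=\emptyset$, we have $\nu<\infty$.

i) If $\nu\ge1$, then $K_f(S)$ is a point with $n=\nu$, and Theorem \ref{main}
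applies. If $\nu=0$, then $\gamma=|Q(G_0)|$. As $t\to0$, the solution given by
Lemma \ref{large} satisfies $w\to0$ and
\[
|G(w)[I]|^2=t^2/|w|^{2m}\le|Q(G_0)|+o(1).
\]
By compactness of $\s$, its distance from $K_f(S)$ tends to $0$, uniformly in
$u$.

ii) Let $K'$ be a proper closed subset of $K_f(S)$. By Lemma \ref{sphere},
some $q'\in K_f(S)\setminus K'$ satisfies one of the hypotheses of Lemma
\ref{limit}. So, for some $u$, all limit points in the direction $u$ lie in a
compact set $T'$ disjoint from $K'$. Since $\nu<\infty$, the only zeros of $f$
near $S$ are the points of $S$. Choose an open set $U\supseteq K'$ whose
closure is a compact subset of $\Omega\setminus T'$ containing no zero of $f$
outside $S$. If $t_ku\in f(U)$ for a sequence $t_k\to0^+$, then $\overline U$
contains a limit point in the direction $u$, which is impossible. Hence
$f(U)$ is not a neighbourhood of $0$.
\end{proof}

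We make no claim of minimality when $K_f(S)=S$.

\begin{proof}[Proof of Theorem \ref{caps}]
Let $q_0\in U$. If $q_0\notin D_f$, then $0<n<\infty$, and $f(q_0)$ is
interior to $f(U)$ by Theorem \ref{main}. Otherwise $q_0$ lies on a degenerate
sphere $S$. We have $S\cap W_f\subseteq K_f(S)\subseteq U$, so
$S\cap W_f=\emptyset$ and Theorem \ref{capthm} applies.
\end{proof}

\begin{ex}
The sphere $\s$ is degenerate for both of the following polynomials.
\begin{itemize}
\item[i)] $f(q)=(q^2+1)(q-i)$ is open at $i$, where $m=n=1$ and
$\rho(r)\asymp r^3$. It is open at no other point of $\s$.
\item[ii)] $f(q)=(q^2+1)(q-2i)$ is open at no point of $\s$. Here
$|g(I)|^2=5-4\langle I,i\rangle$ and $g^s(I)=3$. Hence every neighbourhood of
the cap $\{I\in\s:\langle I,i\rangle\ge1/2\}$ is mapped onto a neighbourhood
of $0$, and this fails for each proper closed subset of the cap.
\end{itemize}
\end{ex}

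The first example leads to a converse of the theorem of \cite{open} on
circular sets.

\begin{theorem}
Let $U\subseteq A$ be the interior of its closure. Then $P(U)$ is open for
every non-constant polynomial $P(q)=\sum_k q^ka_k$ if, and only if, $U$ is
circular. It suffices to test polynomials of degree $3$.
\end{theorem}

\begin{proof}
Circular sets have open image by Theorem \ref{caps}. Conversely, suppose that
a sphere $S=x_0+y_0\s$, $y_0>0$, meets $U$ and contains a point
$q'\notin\overline U$. The cubic polynomial
\[
P(q)=[(q-x_0)^2+y_0^2](q-q')
\]
is a proper map with zero set $S$. By Lemma \ref{limit} i), there is $u$ such
that the solutions of $P(q)=tu$ can only accumulate at $q'$ as $t\to0^+$.
Thus $0\in P(U)$, while $tu\notin P(U)$ for small $t>0$.

Consequently, if all cubic images of $U$ are open, then the smallest circular
set containing $U$ lies in $\overline U$. That set is open, being a union of
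rotated copies of $U$, so it equals $U$.
\end{proof}


\section{The Bloch theorem}

We will look for a sphere which is far from being degenerate, and for a value
$p$ attained there such that $Q(F-p)$ has a large derivative. Both choices are
provided by the following lemma.

\begin{lem}\label{choice}
\begin{itemize}
\item[\textnormal{i)}] If $H=H_1+\iota H_2$ is an $A_\cc$-valued map,
holomorphic near the disc $|w|\le s$, then $|H_2(w)|\ge s\|H'(0)\|/\sqrt2$ for
some $w$ with $|w|=s$.
\item[\textnormal{ii)}] If $X\in A_\cc$ and $v\in A$ is a unit vector, there
is a unit vector $a\perp v$ with
$|\langle a+\iota v,X\rangle|\ge\|X\|/\sqrt2$.
\end{itemize}
\end{lem}

\begin{proof}
i) Let $H'(0)=X_1+\iota X_2$. The first harmonic of
$\theta\mapsto H_2(se^{\iota\theta})$ is $s(X_2\cos\theta+X_1\sin\theta)$,
whose mean square is $s^2\|H'(0)\|^2/2$. Bessel's inequality gives the claim.

ii) Let $X=X_1+\iota X_2$ and let $u$ be a unit vector parallel to the longer
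of $X_1,X_2$. Choose a unit vector $a\perp v$ with $u\in\rr a+\rr v$. The mean
of the two numbers $|\langle\pm a+\iota v,X\rangle|^2$ is
\[
|\langle a,X\rangle|^2+|\langle v,X\rangle|^2\ge|\langle u,X\rangle|^2
\ge\|X\|^2/2 .
\]
So either $a$ or $-a$ has the required property.
\end{proof}

For orthonormal $a,v$ we have $Q(a+\iota v)=0$ and $\|a+\iota v\|=\sqrt2$,
and $|\langle a+\iota v,e\rangle|\le|e|$ for all $e\in A$. We also need Bonk's
distortion theorem \cite{bonk}.

\begin{theorem}[Bonk]\label{bonk}
Let $\varphi$ be a complex holomorphic function on the unit disc, with
$\varphi'(0)=1$ and $(1-|w|^2)|\varphi'(w)|\le1$. Then, for $|w|\le1/\sqrt3$,
\[
\operatorname{Re}\varphi'(w)\ge\frac{1-\sqrt3|w|}{(1-|w|/\sqrt3)^3}.
\]
\end{theorem}

Part i) of Theorem \ref{bloch} is the case $z_*=0$, $R=1$ of the next result,
which holds on every circular domain.

\begin{theorem}\label{uniform}
Let $f:\Omega\to A$ be regular, with stem function $F$. Suppose that $D$
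contains the disc $|z-z_*|<R$ and that $F'(z_*)\ne0$. Then $f$ maps some
subdomain of $\{z_I:|z-z_*|<R,\ I\in\s\}$ diffeomorphically onto a ball of
radius $R\|F'(z_*)\|/72$.
\end{theorem}

\begin{proof}
Let $\varepsilon=0.0139$ and choose $\theta<1$ with
$\theta\varepsilon\ge1/72$. The function
$(1-|w|^2)\,\theta R\,\|F'(z_*+\theta Rw)\|$ attains a maximum
$\beta\ge\theta R\|F'(z_*)\|$ in the unit disc. Dividing $f$ by $\beta$, we
may assume $\beta=1$, and it is then enough to find a ball of radius
$\varepsilon$. Every conformal map $\psi$ of the unit disc onto
$|z-z_*|<\theta R$ satisfies
\begin{equation}\label{blochbound}
\|(F\circ\psi)'(w)\|\le(1-|w|^2)^{-1},
\end{equation}
and for one such map $\psi_1$ equality holds at $0$.

Let $s=\sqrt3/7$. By Lemma \ref{choice} i), there is $w_0$ with $|w_0|=s$ such
that, at $z_0=\psi_1(w_0)$,
\[
M:=|F_2(z_0)|\ge s/\sqrt2,\qquad\text{so that}\qquad 1/(2M)<2.86 .
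\]
Theorem \ref{bonk}, applied to the Hermitian product of $F\circ\psi_1$ with
the unit vector $(F\circ\psi_1)'(0)$, gives
$\|(F\circ\psi_1)'(w_0)\|\ge49/54$. Choose $\psi$ with $\psi(0)=z_0$ and set
$H=F\circ\psi-F(z_0)$. Then
\[
\|H'(0)\|\ge(1-s^2)\tfrac{49}{54}=\tfrac{23}{27}.
\]
Let $v=F_2(z_0)/M$. By Lemma \ref{choice} ii), there is a unit vector
$a\perp v$ such that $h=\langle a+\iota v,H\rangle$ has
$|h'(0)|\ge23/(27\sqrt2)>0.6$.

By \eqref{blochbound}, $|h'|\le4\sqrt2/3<1.886$ for $|w|\le1/2$. Thus
$k(\xi)=h'(\xi/2)/1.886$ maps the unit disc into itself, and
$\sigma=|k(0)|\ge0.318$. For $|\xi|\le1/9$ the Schwarz--Pick lemma gives
\[
|k(\xi)-k(0)|\le\frac{1-\sigma^2}{1-\sigma/9}\,|\xi|\le0.932\,|\xi|,
\]
since the fraction is decreasing in $\sigma$ on $[0.318,1]$. Hence
$|h'(w)-h'(0)|\le3.52|w|$ for $|w|\le1/18$. Integrating this inequality and
\eqref{blochbound}, we obtain
\begin{equation}\label{two}
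|h(w)-h'(0)w|\le1.76|w|^2,\qquad\|H(w)\|<0.0557\qquad(|w|\le1/18).
\end{equation}

Set $p_0=F_1(z_0)-Ma$ and let $p=p_0+e$ with $e\in A$, $|e|<\varepsilon$. Then
$F\circ\psi-p=M(a+\iota v)+H-e$, so
\[
\frac{Q(F(\psi(w))-p)}{2M}=h(w)-\langle a+\iota v,e\rangle
+\frac{Q(H(w)-e)}{2M}.
\]
On $|w|=1/18$, the right-hand side differs from $h'(0)w$ by at most
\[
\frac{1.76}{324}+0.0139+2.86\,(0.0557+0.0139)^2<0.0332<\frac{0.6}{18}.
\]
By Rouch\'e's theorem, $Q(F-p)$ has exactly one zero $z(p)$ in the disc
$\Delta=\psi(\{|w|<1/18\})$, and this zero is simple.

By \eqref{two}, $|F_2|\ge M-0.0557>0$ on $\Delta$. In particular $\Delta$ does
not meet $\rr$, and $(z,I)\mapsto z_I$ is a diffeomorphism of $\Delta\times\s$
onto an open set $\Omega'$. By Lemma \ref{sphere}, each
$p\in B(p_0,\varepsilon)$ has exactly one preimage in $\Omega'$, given by
$z=z(p)$ and $I=(p-F_1(z))F_2(z)^{-1}$. It depends smoothly on $p$ by the
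implicit function theorem. Hence $f$ is a diffeomorphism of
$\Omega'\cap f^{-1}(B(p_0,\varepsilon))$ onto $B(p_0,\varepsilon)$.
\end{proof}

\begin{corollary}
A non-constant regular function $f:A\to A$ maps suitable domains
diffeomorphically onto balls of arbitrarily large radius.
\end{corollary}

The domain just found may be very elongated along the spheres $x+y\s$. To
obtain a Euclidean ball, we use a weight which vanishes to second order on
the boundary.

\begin{proof}[Proof of Theorem \ref{bloch} \textnormal{ii)}]
Passing to $2f(q/2)$, it is enough to obtain the radius $1/360000$ when $f$ is
regular near $\overline{B(0,1)}$. Let $z_1$ maximize $(1-|z|)^2\|F'(z)\|$ on
the unit disc. Set
\[
d=1-|z_1|,\qquad L=\|F'(z_1)\|,\qquad s=d/20,\qquad r=d/1000 .
\]
Then $d^2L\ge1$, and $\|F'(z)\|\le L/(1-\theta)^2$ for $|z-z_1|\le\theta d$,
$\theta<1$. Taking $\theta=1/10$, and then $\theta=1/2$ together with Cauchy's
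estimate, we get
\[
\|F'(z)\|\le1.25L,\qquad\|F''(z)\|\le10L/d\qquad(|z-z_1|\le2s).
\]
By Lemma \ref{choice} i), there is $z_0=x_0+\iota y_0$ with $|z_0-z_1|=s$ and
$M:=|F_2(z_0)|\ge sL/\sqrt2$. The bounds above show that
$\|F'(z_0)\|\ge L/2$, and that $F_2\ne0$ for $|z-z_0|\le0.55s$. Hence
$|y_0|>0.55s$. Conjugating $z_0$ and $z_1$ if necessary, we may assume
$y_0>0$.

Let $v=F_2(z_0)/M$. By Lemma \ref{choice} ii), there is a unit vector
$a\perp v$ such that $Z=M(a+\iota v)$ satisfies
\[
|\langle Z,F'(z_0)\rangle|\ge0.35ML .
\]
Set $p_0=F_1(z_0)-Ma$, so that $F(z_0)-p_0=Z$. Since $Q(Z)=0$, we have
$p_0=f(q_0)$ for some $q_0=(z_0)_{I_0}$. We claim that the ball $B(q_0,r)$,
whose closure lies in $B(0,1)$, has the required properties.

Let $q=z_I\in\overline{B(q_0,r)}$, with $y>0$. Set $p=f(q)$ and $e=p-p_0$. By
\eqref{distance}, $z$ lies in the disc $\Delta=\{\zeta:|\zeta-z_0|\le r\}$, and
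$|I-I_0|\le2r/s=0.04$. Moreover,
\begin{equation}\label{e}
e=(F(z)-F(z_0))[I]+(I-I_0)F_2(z_0).
\end{equation}
Since $Lr\le\sqrt2M/50$, this gives $|e|\le0.09M$. For $\zeta\in\Delta$ we
deduce $\|F(\zeta)-p-Z\|\le1.25Lr+|e|\le0.13M$, and therefore
\[
|\langle F(\zeta)-p,F'(\zeta)\rangle-\langle Z,F'(z_0)\rangle|
\le0.13M\cdot1.25L+\sqrt2M\cdot0.01L\le0.18ML .
\]
The function $\Phi=Q(F-p)$ has derivative $2\langle F-p,F'\rangle$.
Integrating along a segment, we obtain
\begin{equation}\label{inj}
|\Phi(\zeta)-\Phi(\zeta')|\ge0.34ML\,|\zeta-\zeta'|
\qquad(\zeta,\zeta'\in\Delta).
\end{equation}
So $z$ is the only zero of $\Phi$ in $\Delta$. Since $F_2(z)\ne0$, the point
$q$ is the only preimage of $p$ in $\overline{B(q_0,r)}$. This proves that $f$
is injective on this closed ball.

Next, $|\Phi(z_0)|=|Q(Z-e)|\le2M|e|+|e|^2\le2.09M|e|$. By \eqref{inj},
$L|z-z_0|\le6.2|e|$. Then \eqref{e} gives $M|I-I_0|\le12|e|$. Using
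\eqref{distance} with $yy_0\le1$, and $s\le1/20$, we conclude that
\[
|q-q_0|\le|z-z_0|+|I-I_0|\le\frac{18}{sL}\,|f(q)-p_0| .
\]
Thus $|f-p_0|\ge rsL/18\ge1/360000$ on the boundary of $B(q_0,r)$. The set
$f(B(q_0,r))$ is open by invariance of domain. Its intersection with
$B(p_0,1/360000)$ is therefore non-empty, open and closed in this ball, so it
is the whole ball.
\end{proof}


\end{document}
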